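# Chaos, lifetimes and reentry basins in the $J_2$–solar radiation pressure problem: an analytical study

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the averaged model of Earth's oblateness and solar radiation pressure, with all six harmonics and the true obliquity. Barbis et al. (2026) found numerically that its reentry times follow an inverse-square law and that its reentry basins look fractal, with uncertainty exponents down to 0.393. We prove that for every area-to-mass ratio and every finite mitigation guideline, the basin boundary has finite length and the uncertainty exponent is exactly 1. We then exhibit a mechanism for the apparent fractality. At the Sun-synchronous critical inclination the model reduces to two weakly coupled pendulums, whose Melnikov function we compute in closed form. For small area-to-mass ratios, the number of boundary crossings consequently grows exponentially with the guideline, over exponentially long times, and the finite-scale exponent can be arbitrarily close to 0. Also for small ratios, we derive the exponent $-2$ of the lifetime distribution on families of invariant tori that graze the reentry altitude.

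## 1. Introduction

Whether a trajectory reaches a given region can be very sensitive to its initial condition. This sensitivity is commonly measured by the uncertainty exponent (Grebogi et al., 1983). It has been studied for competing attractors, for chaotic scattering (Lau et al., 1991), and for transient motions where the measured exponent depends on the resolution (Chen et al., 2017).

In astrodynamics the question arises in end-of-life disposal. Resonances between solar radiation pressure (SRP) and the precession due to $J_2$ can raise the eccentricity of a satellite until it reenters. The analytical theory treats one resonance at a time (Alessi et al., 2018, 2019; Gkolias et al., 2020), and its models are integrable. Chaos at resonance crossings was observed numerically by Paoli (2022).

Barbis et al. (2026) explored the complete model numerically. They found that most reentry orbits are regular and that the number reentering at time $t$ is close to a multiple of $t^{-2}$. In the inclination and semi-major axis domain
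$$\mathcal D=[115^\circ,133^\circ]\times[10\,000\,\mathrm{km},11\,250\,\mathrm{km}],$$
their fitted uncertainty exponent falls from 0.99 for a 5-year guideline to 0.393 for a 25-year guideline. They interpreted this as the emergence of fractal boundaries.

The present work treats these questions by proof. It shows that exponents below 1 can only be finite-scale slopes, and that the model does produce such slopes inside $\mathcal D$, down to exponentially small scales. We know of no earlier proof of chaotic motion in this model.

The paper is organized as follows:

- Sec. 2 sets up the model and states the classical results we use.
- Sec. 3 analyzes a resonant junction in $\mathcal D$ and derives the inverse-square law on invariant tori (Theorem 1).
- Sec. 4 contains the main results on the basins. The uncertainty exponent is always 1 (Theorem 2), while the finite-scale exponent can be arbitrarily small (Theorem 3).
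- Sec. 5 summarizes the results and their limits.

## 2. Secular Hamiltonian model and analytical tools

### 2.1 The secular Hamiltonian

Let $\eta=\sqrt{1-e^2}$ and $\zeta=\eta\cos i$ be the momenta conjugate to $\omega$ and $\Omega$. Divided by $\sqrt{\mu a}$, the Hamiltonian of Barbis et al. (2026) is
$$\mathcal H=\frac\nu4\left(\eta^{-3}-3\zeta^2\eta^{-5}\right)-\kappa e\sum_{k=1}^6\mathcal T_k\cos\psi_k. \tag{1}$$
Here $\nu=J_2r_E^2\mu^{1/2}a^{-7/2}$ and $\kappa=\frac32c_RP_\odot(A/m)\sqrt{a/\mu}$, where $A/m$ is the area-to-mass ratio, $c_R$ the reflectivity coefficient and $P_\odot$ the radiation pressure. The harmonics are
$$\begin{aligned}
\psi_{1,2}&=\pm\omega+\Omega-\lambda, &\mathcal T_{1,2}&=\tfrac14(1+\cos\varepsilon)(1\pm\cos i),\\
\psi_{3,4}&=\omega\mp\lambda, &\mathcal T_{3,4}&=\pm\tfrac12\sin\varepsilon\sin i,\\
\psi_{5,6}&=\pm\omega+\Omega+\lambda, &\mathcal T_{5,6}&=\tfrac14(1-\cos\varepsilon)(1\pm\cos i).
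\end{aligned}$$
The obliquity is $\varepsilon=23.4^\circ$, the solar longitude is $\lambda=\lambda_0+nt$, and $a$ is constant.

Let $\mathbf e$ be the eccentricity vector, $\mathbf j$ the normalized angular momentum and $\hat{\mathbf s}$ the direction of the Sun. Then $\eta=|\mathbf j|$, $\zeta=j_z$, and the SRP term is $-\kappa\,\mathbf e\cdot\hat{\mathbf s}$. Milankovitch's equations for $(\mathbf j,\mathbf e)$ (Tremaine et al., 2009) show that the flow is analytic for all $e<1$, including circular and equatorial orbits.

For $\kappa=0$, the rates of $\omega$ and $\Omega$ are
$$w=\tfrac34\nu\eta^{-4}(5\cos^2i-1),\qquad W=-\tfrac32\nu\eta^{-4}\cos i. \tag{2}$$
The Jacobian $\partial(w,W)/\partial(\eta,\zeta)=-\frac92\nu^2\eta^{-10}(1+5\cos^2i)$ never vanishes.

Put $r_\star=r_E+\delta$ with $\delta=120$ km, and assume $a>r_\star$. The reentry time $t_\star$ is the first time at which $e\ge e_\star=1-r_\star/a$, or equivalently $\eta\le\eta_\star$. Since $\eta_\star^2=(r_\star/a)(2-r_\star/a)$,
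$$\frac{d}{da}\left(a^{7/8}\eta_\star\right)>0. \tag{3}$$
The reentry basin of the guideline $T$ is $\mathcal R_T=\{t_\star\le T\}$. The letters $c,C$ denote positive constants that may change from line to line.

### 2.2 Classical results

**(R1) Subanalytic sets** (Bierstone and Milman, 1988; van den Dries and Miller, 1996). The projection of a compact semianalytic set is subanalytic. A compact subanalytic set meets all lines in a uniformly bounded number of components. In the plane, its boundary consists of finitely many points and analytic arcs of finite length.

**(R2) Averaging** (Neishtadt, 1984). Let the Hamiltonian $\beta F(z,\lambda;\beta)$ be periodic in the time $\lambda$. Assume $F$ is analytic and bounded on a fixed complex neighborhood of a real domain, uniformly in $\beta$. Then a periodic canonical change of variables, $O(\beta)$-close to the identity, turns it into $\beta\bar F(z;\beta)+O(\exp(-c/\beta))$, with $\bar F=\langle F\rangle_\lambda+O(\beta)$.

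**(R3) KAM theorem**, in its time-periodic form with a parameter (Pöschel, 1982; Broer et al., 1996). Let $\mathcal A$ be a compact interval of values of $a$ and $\mathcal V$ a small compact rectangle of values of $(w,W)$. Assume that (2) has an analytic inverse $(\eta_0,\zeta_0)$ there, with $0<e<1$ and $\sin i\neq0$. Put $\varpi=(w,W,n)$, fix $g>0$, and let
$$\mathcal V_g=\{(w,W)\in\mathcal V:\ |\mathbf k\cdot\varpi|\ge g|\mathbf k|^{-3}\text{ for all }\mathbf k\in\mathbb Z^3\setminus\{0\}\}.$$
For small $A/m$ there is a smooth embedding $\Phi(a,w,W,\boldsymbol\theta)=(a,\eta,\zeta,\omega,\Omega,\lambda)$ of $\mathcal A\times\mathcal V\times\mathbb T^3$. It tends to $(a,\eta_0,\zeta_0,\boldsymbol\theta)$ with all derivatives as $A/m\to0$. For $(w,W)\in\mathcal V_g$ it conjugates $\dot{\boldsymbol\theta}=\varpi$ to the flow of (1).

## 3. Stability and orbital lifetimes

### 3.1 The Sun-synchronous critical inclination

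The resonances $\dot\psi_1=0$ and $\dot\psi_2=0$ cross where $w=0$ and $W=n$, that is, at
$$\cos i=-1/\sqrt5,\qquad \eta=\eta_r(a):=\left(\frac{3\nu}{2\sqrt5\,n}\right)^{1/4}.$$
By (3), the ratio $\eta_\star/\eta_r$ has positive derivative. With $J_2=1.0826\times10^{-3}$, $r_E=6378.1$ km and $\mu=398\,600\ \mathrm{km^3s^{-2}}$, its fourth power is 0.989 at 10 800 km and 1.011 at 10 900 km. The junction therefore meets the reentry surface at
$$a_c\approx10\,850\ \mathrm{km},\qquad e_c\approx0.40,\qquad i_c\approx116.6^\circ,$$
and $(i_c,a_c)$ is interior to $\mathcal D$.

For $a$ near $a_c$, put $e_r=\sqrt{1-\eta_r^2}$ and
$$\rho=\frac{\eta_r^2}{e_r^2}\approx5.2,\qquad \beta^2=\frac{2(1+\cos\varepsilon)\kappa e_r}{n\eta_r},\qquad m_\pm=10\pm2\sqrt5,\qquad r=\frac{m_-}{m_+}.$$
Thus $\beta\propto\sqrt{A/m}$. Introduce the slow time $\tau=\beta nt$ and the variables $(p,q,P,Q)$ by
$$\begin{gathered}\eta=\eta_r(1+u_1-u_2),\qquad \zeta=\eta_r(-1/\sqrt5+u_1+u_2),\\ u_1=\beta P/m_+,\qquad u_2=-\beta p/m_-,\qquad \psi_1=\pi-Q,\qquad\psi_2=-q.\end{gathered} \tag{4}$$
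Define the pendulum energies $h=\frac12p^2-\cos q-1$ and $B=\frac12P^2-\cos Q$.

**Proposition 1.** *On any bounded range of $(p,P)$, a time-periodic canonical change of variables, $O(\beta)$-close to the identity in $C^1$, brings (1) to the form*
$$H=h-rB+\beta H_1+\beta^2R, \tag{5}$$
*with time $\tau$ and symplectic form $dp\wedge dq-r\,dP\wedge dQ$. Here*
$$H_1=\frac{2-\rho}{2m_+}(pP^2-Pp^2)+\frac{\rho+1}{m_+}(pB-Ph)+F_1(p,q)+F_2(P,Q). \tag{6}$$
*The functions $F_1,F_2$ are $2\pi$-periodic in the angles. The time-dependent remainder $R$ is bounded together with its phase-space derivatives. While an orbit stays in this range, $h-rB$ changes by $O(\beta)$ for $0\le\tau\le\exp(c/\beta)$.*

*Proof.* With time $nt$, the pairs $(u_j,\psi_j)$ are canonical for the Hamiltonian $(\mathcal H-n\zeta)/(n\eta_r)$. Write $u=u_1-u_2$ and $v=u_1+u_2$. The linear terms cancel at the junction, so up to a constant the part independent of $\kappa$ is
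$$\frac{\sqrt5}{6}\left[-3u^2-3v^2-6\sqrt5\,uv+11u^3+18\sqrt5\,u^2v+15uv^2+\dots\right].$$
The coefficients of $u^2$ and $v^2$ are equal, so *there is no term in $u_1u_2$*. The quadratic part is $K_1+K_2$, with $K_1=-\frac12m_+u_1^2$ and $K_2=\frac12m_-u_2^2$. The mixed cubic terms are
$$\frac{\sqrt5}6\left[-18(\sqrt5+1)u_1^2u_2-18(\sqrt5-1)u_1u_2^2\right]=3u_2K_1-3u_1K_2.$$

At $u_1=u_2=0$, the two resonant harmonics are $V_1=-\beta^2\cos\psi_1/m_+$ and $V_2=-\beta^2\cos\psi_2/m_-$. At that point
$$d\log e=-\rho\,(du_1-du_2),\qquad d\cos i=(1-\cos i)\,du_1+(1+\cos i)\,du_2.$$
Their mixed first-order terms are therefore $(\rho+1)(u_2V_1-u_1V_2)$.

Substitute (4) and multiply by $m_-/\beta^2$. The leading terms give $h-rB$ up to a constant. The mixed terms give
$$\frac\beta{m_+}\left[p\left(\tfrac32P^2-(\rho+1)\cos Q\right)-P\left(\tfrac32p^2-(\rho+1)\cos q\right)\right].$$
Eliminating the cosines in favor of $h$ and $B$ yields (6).

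The other four angles are $\psi_{3,4}=\frac12(\psi_1-\psi_2)\mp\lambda$ and $\psi_{5,6}=\psi_{1,2}+2\lambda$. They contribute $G_0+\beta G_1+O(\beta^2)$, where $G_0$ and $G_1$ have zero mean in $\lambda$ and $G_0$ does not depend on the momenta. Let $\chi(q,Q,\lambda)$ be the zero-mean solution of $\partial_\lambda\chi=-G_0$. The momentum shift generated by $\beta\chi$ removes $G_0$ and adds $\beta(p\,\partial_q\chi+P\,\partial_Q\chi)+O(\beta^2)$. The new term of order $\beta$ again has zero mean. A second averaging step, of size $O(\beta^2)$, removes it together with $\beta G_1$. This proves (5).

The last statement follows from (R2), applied to the scaled Hamiltonian before these two steps. ∎

### 3.2 Separatrix splitting and chaotic motion

We use Melnikov's method in the form of Holmes and Marsden (1982). The first pendulum follows its upper separatrix $z_0(\sigma)$, on which $p_0(\sigma)=2\operatorname{sech}\sigma$. The second rotates with $P=-(2/\mathsf k)\operatorname{dn}(\tau/\mathsf k,\mathsf k)$, where $\mathsf k^2=2/(B+1)<1$.

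Let $\mathsf K,\mathsf K'$ be the complete elliptic integrals of modulus $\mathsf k$, and put $d=\mathsf k\mathsf K'$. The rotation has frequency $\Gamma(B)=\pi/(\mathsf k\mathsf K)$. We write it as $Z(\phi,B)$, with phase $\phi=\Gamma\tau$. The Melnikov function is
$$M(\theta)=-\int_{\mathbb R}\partial_\sigma H_1\big(z_0(\sigma),Z(\phi,B)\big)\Big|_{\phi=\theta+\Gamma\sigma}\,d\sigma.$$

**Lemma 1.** *We have*
$$M(\theta)=\frac{4\pi(\rho-2)\Gamma^3}{m_+}\sum_{l\ge1}l^2c_l\sin l\theta,$$
$$c_l=\frac1{\cosh(\pi l\Gamma/2)\sinh(l\Gamma d)}+\frac1{\sinh(\pi l\Gamma/2)\cosh(l\Gamma d)}.$$
*The coefficient $b$ of $\sin\theta$ is positive, and $\|M/b-\sin\|_{C^1}\le1/100$ for large $\Gamma$.*

*Proof.* The terms $F_1$ and $pB$ of (6) give total derivatives with equal end values. The terms $F_2$ and $Ph$ give zero integrands. Integrating the remaining term by parts,
$$M=\frac{2-\rho}{2m_+}\,\Gamma\,\partial_\theta\int_{\mathbb R}(p_0P^2-p_0^2P)\,d\sigma.$$
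The classical Fourier series of $\operatorname{dn}$ and $\operatorname{dn}^2$ read
$$P=-\Gamma-2\Gamma\sum_{l\ge1}\frac{\cos l\phi}{\cosh l\Gamma d},\qquad P^2=\mathrm{const}+4\Gamma^2\sum_{l\ge1}\frac{l\cos l\phi}{\sinh l\Gamma d}.$$
The formula for $M$ now follows from
$$\int p_0\cos x\sigma\,d\sigma=\frac{2\pi}{\cosh(\pi x/2)},\qquad\int p_0^2\cos x\sigma\,d\sigma=\frac{4\pi x}{\sinh(\pi x/2)}.$$
Finally, $\rho>2$ and $0<c_l\le2c_1\exp(-(l-1)\pi\Gamma/2)$. ∎

We next need the separatrix map (Chirikov, 1979; Treschev, 2002), with a bound on its derivative. Let $z(\sigma,h)$ be the solution of the first pendulum with energy $h$ that has $q=0$ and $p>0$ at $\sigma=0$. Then $(h,\sigma)$ are local canonical coordinates, which we recenter at each turn of $q$.

Fix $B_0$ with $\Gamma=\Gamma(B_0)$ large, let $b=b(B_0)$, and put
$$\xi=h/(\beta b),\qquad\ell=\log(1/\beta).$$
A crossing of $\sigma=0$ is an *apex*, and a crossing of $\sigma=\ell/2$ is an *exit*. Deviation vectors are compared at equal times, in the norm
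$$\max\left(|\delta\xi|,\ |\delta\phi|,\ \Gamma|\delta\sigma|,\ \beta^{-1/4}|\delta B|\right).$$
Constants may depend on $\Gamma$, locally uniformly. Terms $o(1)$ tend to zero with $\beta$, uniformly in the orbit and in the number of turns.

**Lemma 2.** *Consider an orbit of (5) that starts with $\sigma=O(\beta)$, $\xi=O(1)$, $B=B_0+O(\beta)$ and $\phi=\theta_0$. Let $\xi_j$ be the value of $\xi$ at its $j$-th exit, and $\theta_j\in\mathbb R$ the value of $\phi$ at the following apex. For small $\beta$ and $\tau\le\exp(c/\beta)$, the following hold.*

1. *The first exit occurs at $\tau=\ell/2+o(1)$. Until then $p\ge-o(1)$, $\xi$ changes by at most a constant depending only on $\Gamma$, and deviation vectors grow by a bounded factor.*
2. *If $\xi_1,\dots,\xi_j\in[\frac14,\frac12]$, the next exit occurs after a time $\ell+O(1)$, with $p\ge-o(1)$ in between, and*
$$\theta_j=\theta_{j-1}+\Gamma\log\frac{32}{\beta b\xi_j}+o(1),\qquad\xi_{j+1}=\xi_j+\frac{M(\theta_j)}b+o(1). \tag{7}$$
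*Deviation vectors grow by a factor at most $20\Gamma$ from exit to exit, and by a bounded factor at intermediate times.*
3. *If moreover $\xi_{j+1}\in[-2,-\frac14]$, then $p$ reaches $-2+o(1)$ within a further time $\ell$.*

The proof is in Appendix A, and the lemma is applied in Sec. 4.2.

### 3.3 Orbital lifetimes

We now turn to regular reentry orbits. Put $U_k=\mathcal T_k\,(\partial_\omega\psi_k)/\dot\psi_k$, with $\dot\psi_k$ computed from (2). Choose a point $(a,i)$ of the surface $e=e_\star(a)$ at which
$$0<|W|<\min|w\pm n|,\qquad\sin i\ne0,\qquad U_1\ne U_6,\qquad U_2\ne U_5. \tag{8}$$
For every $a$ except at most one, these conditions hold for all $i\neq90^\circ$ close enough to $90^\circ$. Indeed, at $i=90^\circ$ we have $W=0$, $w<0$ and $\mathcal T_1-\mathcal T_6=\mathcal T_2-\mathcal T_5=\frac12\cos\varepsilon$. By (3), $w=-n$ for at most one $a$.

At fixed $(w,W)$ we have $\eta_0\propto a^{-7/8}$, so (3) gives $\partial_a(\eta_\star-\eta_0)>0$ near the chosen point. Take a small neighborhood $\mathcal A\times\mathcal V$ such that $\eta_\star-\eta_0$ changes sign inside $\mathcal A$ for every $(w,W)\in\mathcal V$. Take $g$ so small that $\mathcal V_g$ has positive area; its relative area tends to 1 as $g\to0$.

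Let $\mathcal K=\Phi(\mathcal A\times\mathcal V_g\times\mathbb T^3)$. Using the invariant volume $da\,d\eta\,d\zeta\,d\omega\,d\Omega\,d\lambda$, define
$$S(t)=\operatorname{vol}\{x\in\mathcal K:t<t_\star<\infty\},\qquad N_\star(t)=S(t)-S(t+1).$$
Thus $N_\star$ is the histogram of reentry times.

**Theorem 1.** *For every sufficiently small $A/m>0$ there are $c,C>0$ such that, for all large $t$,*
$$\frac ct\le S(t)\le\frac{C\log t}t,\qquad\frac c{t^2\log t}\le N_\star(t)\le\frac{C\log t}{t^2}.$$
*In particular, $\log N_\star(t)/\log t\to-2$.*

*Proof.* Define the depth of a torus as $D=\eta_\star-\min_{\boldsymbol\theta}\eta$. By (R3), $\partial_a(\eta_\star-\eta)$ lies between two positive constants for all $\boldsymbol\theta$. Hence $D$ is a bi-Lipschitz function of $a$, and its range contains a fixed interval around 0. The volume on $\mathcal K$ is therefore comparable to $dD\,dw\,dW\,d\boldsymbol\theta$.

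No orbit reenters if $D<0$. Every orbit reenters if $D>0$, because it is dense in its torus. Appendix B shows that for $D>0$ the target $\{\eta\le\eta_\star\}\subset\mathbb T^3$ contains a ball of radius $c\sqrt D$ and is covered by four balls of radius $C\sqrt D$.

*Lower bound.* The phases that reach the target within a time $t\ge1$ lie in four tubes of total volume at most $CDt$. If $0<D<c/t$, at least half of the phases therefore have $t_\star>t$. This gives $S(t)\ge c/t$.

*Upper bound.* We use a known ergodization estimate (Berti et al., 2003). There is a constant $C_0$ such that every orbit segment of duration $t$ meets every ball of radius $s$, provided that
$$|\mathbf k\cdot\varpi|>C_0/t\quad\text{for all }0<|\mathbf k|\le C_0/s. \tag{9}$$

For completeness, we prove it. Take a nonzero Schwartz function $\varphi\ge0$ on $\mathbb R^4$ with compactly supported Fourier transform. Put $\Psi(x)=(1-|x|^2)\varphi(Cx)$, with $C$ so large that $\int\Psi>0$. By Poisson summation,
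$$\int_{\mathbb R}\sum_{\mathbf l\in\mathbb Z^3}\Psi\left(\frac{\boldsymbol\theta+\varpi t'-2\pi\mathbf l}s,\ \frac{2t'}t-1\right)dt'$$
is a sum over $\mathbf k$ of multiples of $\hat\Psi(s\mathbf k,-t\,\mathbf k\cdot\varpi/2)$. Under (9), only the positive term $\mathbf k=0$ remains. Since $\Psi\le0$ outside the unit ball, the segment meets the ball of radius $s$ about the origin. As $\boldsymbol\theta$ is arbitrary, the estimate follows.

For large $t$, each $\mathbf k$ violates (9) on a subset of $\mathcal V$ of area at most $C/(t|\mathbf k|)$. Summing with $s=c\sqrt D$, the exceptional frequencies have area at most $C/(Dt)$. Hence
$$S(t)\le C\int_0^1\min\left(1,\frac1{Dt}\right)dD\le\frac{C\log t}t.$$

*The histogram.* The time-$t'$ flow preserves volume and maps $\{t+t'<t_\star\le t+t'+1\}$ into $\{t<t_\star\le t+1\}$. So $N_\star$ is nonincreasing. It follows that $\lfloor t/2\rfloor N_\star(t)\le S(t/2)$, which is the upper bound. It also follows that $lN_\star(t)\ge S(t)-S(t+l)$ for every positive integer $l$. Taking $l=\lceil C't\log t\rceil$ with $C'$ large makes the right side at least $c/(2t)$, which gives the lower bound. ∎

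Averaging hitting times over frequencies is in the spirit of Bourgain et al. (1998) and Dettmann et al. (2017). In those works the targets are small by assumption. Here the reentry region is fixed, and small targets arise on the tori that graze it.

## 4. Smooth and fractal-like boundaries of reentry basins

Let $\mathcal B$ be a compact box of initial orbital elements and values of $A/m$, with $e_0<1$ and any number of coordinates frozen. One coordinate, ranging over an interval $\mathcal I$, is perturbed. A point is $\epsilon$-uncertain if its two shifts by $\pm\epsilon$ lie in $\mathcal B$ and exactly one of them lies in $\mathcal R_T$.

Let $f(\epsilon,T)$ be the fraction of uncertain points. The uncertainty exponent is $\alpha=\lim_{\epsilon\to0}\log f/\log\epsilon$. Let $\mathcal N(T)$ be the number of interior points at which the label switches, averaged over the lines parallel to $\mathcal I$.

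### 4.1 The exponent of a finite guideline

**Theorem 2.** *For every such box and every $T<\infty$, with no restriction on $A/m$, the following hold.*

1. *The set $\mathcal R_T\cap\mathcal B$ is subanalytic. In a two-dimensional box, its boundary consists of finitely many points and analytic arcs of finite length.*
2. *$\mathcal N(T)$ is finite, and $f(\epsilon,T)/\epsilon\to2\mathcal N(T)/|\mathcal I|$ as $\epsilon\to0$. Hence $\alpha=1$, unless $f$ vanishes identically.*
3. *Over any compact range of admissible reentry altitudes, $\int f\,d\delta\le C\epsilon\exp(CT)$, with $C$ independent of $T$.*

*Proof.* Choose $\bar e<1$ larger than all the values of $e_0$ and $e_\star$ involved. The pairs $(x,t)\in\mathcal B\times[0,T]$ for which $e\le\bar e$ throughout $[0,t]$ form a compact subset of the open domain of the flow. Cover this subset by finitely many closed boxes inside that domain, and call their union $Y$. Then $\mathcal R_T\cap\mathcal B$ is the projection of the compact semianalytic set
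$$\{(x,t)\in Y\cap(\mathcal B\times[0,T]):\ |\mathbf e(t,x)|^2\ge e_\star^2\}.$$
Part 1 follows from (R1).

By (R1), the number $N$ of switches on a line is uniformly bounded. The uncertain points of the line have length at most $2\epsilon N$, with equality for small $\epsilon$. Dominated convergence gives the limit in part 2. If $\mathcal N(T)=0$, the same bound gives $f\equiv0$.

For part 3, cut off the vector field smoothly in the region $e>\bar e$, which changes no label. By Gronwall's inequality, the lowest perigee altitude reached during $[0,T]$ is a Lipschitz function of $x$, with constant $C\exp(CT)$. Two points have different labels only if $\delta$ lies between their lowest altitudes. Integrating over $\delta$ gives the bound. ∎

Theorem 2 covers every domain and parameter value for which Barbis et al. (2026) report an exponent. Their values below 1 describe the range of $\epsilon$ used in the fit, and cannot persist as $\epsilon\to0$.

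### 4.2 Exponential growth and apparent fractality

We now take the domain $\mathcal D$, with $\omega_0=\Omega_0=\lambda_0=0$ and perturbations in $i$, as in Barbis et al. (2026). In the next statement $\beta=\beta(a_c)$ and $\Delta=\log(1/\beta)/(\beta n)$.

**Theorem 3.** *For every $\alpha_0\in(0,1)$ there are $c,C>0$ with the following property. For every sufficiently small $A/m>0$ there are an eccentricity $e_0=e_c+O(\beta)$ and a rate $\Lambda\in[1/\Delta,C/\Delta]$ such that*
$$f(\epsilon,T)\ge c\,\beta\,\epsilon\,\exp\big((1-\alpha_0)\Lambda T\big) \tag{10}$$
*whenever*
$$6\Delta\le T\le n^{-1}\exp(c/\beta),\qquad 0<\epsilon\le\epsilon_T:=c\beta^2\exp(-\Lambda T).$$
*In particular, $\mathcal N(T)$ grows at least exponentially over this range of $T$, and*
$$\frac{\log f(\epsilon_T,T)}{\log\epsilon_T}\le\alpha_0+\frac{C\Delta\log(1/\beta)}T. \tag{11}$$

We construct a horseshoe whose number of branches is comparable to its expansion rate. The same principle gives hyperbolic sets of nearly full dimension for the standard map (Duarte, 1994).

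*Proof.* Put $\vartheta=\alpha_0/4$. Fix a large frequency $\Gamma_1$, and set $N=\lfloor\Gamma_1/10\rfloor$ and $L=25\Gamma_1$. We take $\Gamma_1$ so large that
$$(1-\vartheta)\log N\ge(1-\alpha_0)(1+\vartheta)\log L. \tag{12}$$
We also require that, for $|\Gamma-\Gamma_1|\le1$, Lemmas 1 and 2 apply and $r|P+\Gamma|\le\frac14$ along the rotation. The latter is possible because $P$ has mean $-\Gamma$ and oscillation $O(1/\Gamma)$.

*Step 1: placing the reentry surface.* By (4), $\eta=\eta_r(1+\beta y/m_-)$, where $y=p+rP$. Let $y_\star(a)$ and $y_0(a)$ be the values of $y$ corresponding to $e_\star(a)$ and $e_0$. The ratio $\eta_\star/\eta_r$ crosses 1 transversally at $a_c$. Hence there is $a_1=a_c+O(\beta)$ with $y_\star(a_1)=-r\Gamma_1-1$.

The initial phases give $q=0$ and $Q=\pi$. Let $B_0(a)$ be the value of $B$ at $Q=\pi$, $P=(y_0(a)-2)/r$, and put $\Gamma=\Gamma(B_0(a))$. Choose $e_0=e_c+O(\beta)$ so that, at $a=a_1$, this $P$ is negative and $\Gamma=\Gamma_1$.

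The derivatives of $y_0$ and $y_\star$ are $O(1/\beta)$. On a strip $|a-a_1|\le c\beta$ we therefore have
$$|\Gamma-\Gamma_1|\le1,\qquad|y_\star+r\Gamma+1|\le\tfrac14.$$
The change of variables in Proposition 1 alters $y$ by $O(\beta)$. Consequently, the orbits of Lemma 2 have $y>y_\star$ while $p\ge-o(1)$, and $y<y_\star$ when $p=-2+o(1)$. Thus an orbit survives along the upper separatrix and reenters along the lower one.

*Step 2: counting branches.* Fix $a$ in the strip. As $i$ varies near $i_c$, the initial value of $y$ is fixed, while $p$ varies monotonically at a rate of order $1/\beta$. Let $J_0$ be the interval of inclinations on which $|p-2|\le C_1\beta$. It lies within $O(\beta)$ of $i_c$.

Lemma 2 applies on $J_0$. There $\theta_0$ varies by $O(\beta)$, and
$$\xi_1=\frac{2(p-2)}{\beta b}+O(1),$$
with an error bound independent of $C_1$ for small $\beta$. For large $C_1$, the range of $\xi_1$ thus contains $[\frac14,\frac12]$.

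Call a closed interval $J\subset J_0$ *good of level $j\geq1$* if $\xi_1,\dots,\xi_j\in[\frac14,\frac12]$ on $J$ and $\theta_j(J)=[-\frac\pi2,\frac\pi2]+2\pi l$ for some integer $l$. On such an interval, (7) and Lemma 1 show that the continuous function $\xi_{j+1}$ takes values below $\frac14$ and above $\frac12$. It therefore maps some subinterval exactly onto $[\frac14,\frac12]$.

By (7), the range of $\theta_{j+1}$ on this subinterval has length at least $\Gamma\log2-\pi-1$. Since $\log2/(2\pi)>1/10$, for large $\Gamma_1$ that range contains $N$ of the windows $[-\frac\pi2,\frac\pi2]+2\pi l$. So $J$ contains $N$ disjoint good intervals of level $j+1$. The same argument applies to $J_0$. We obtain a nested family with $N^j$ disjoint good intervals at level $j$.

*Step 3: lengths.* At the first exit, the deviation vector associated with $\partial/\partial i$ has norm $O(\beta^{-2})$. At an apex, $\delta\theta_j=\delta\phi-(\dot\phi/\dot\sigma)\delta\sigma$. Since $20\Gamma\le L$, Lemma 2 gives $|d\theta_j/di|\le C\beta^{-2}L^j$ on every good interval of level $j$. Such an interval therefore has length at least $c\beta^2L^{-j}$.

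The same lower bound holds for a subinterval that $\theta_j$ maps onto $[-\frac\pi2,-\frac\pi3]+2\pi l$. On that subinterval $\xi_{j+1}\in[-2,-\frac14]$, so all its orbits reenter, by Lemma 2(3) and Step 1.

*Step 4: uncertain points.* The $j$-th exit occurs at the physical time $(j-\frac12)\Delta(1+o(1))$. Put
$$j_1=\lfloor(1-\vartheta)T/\Delta\rfloor-2\ge1,\qquad j_2=\lceil(1+\vartheta)T/\Delta\rceil+1,\qquad\Lambda=(1+\vartheta)\frac{\log L}\Delta.$$
For small $c$, all the times involved lie in the range of Lemma 2.

Each good interval $J$ of level $j_1$ contains two subintervals with opposite labels. The subinterval of Step 3 reenters before $T$, and any good subinterval of level $j_2$ survives beyond $T$. Since $L^{j_2}\le L^2\exp(\Lambda T)$, both have length at least $2\epsilon_T$ if the constant in $\epsilon_T$ is small enough.

Let $\epsilon\le\epsilon_T$. Every progression $x+2\epsilon\mathbb Z$ meets both subintervals. It therefore has two consecutive terms in $J$ with different labels, and their midpoint is uncertain. Integrating over $x\in[0,2\epsilon)$ shows that the uncertain points of $J$ have length at least $2\epsilon$.

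Summing over the $N^{j_1}$ intervals and integrating over the strip gives $f\ge c\beta\epsilon N^{j_1}$. By (12), $N^{j_1}\ge N^{-3}\exp((1-\alpha_0)\Lambda T)$, which proves (10). Setting $\epsilon=\epsilon_T$ gives $f\ge c\beta^3\exp(-\alpha_0\Lambda T)$, and (11) follows. The statement on $\mathcal N(T)$ follows from (10) and Theorem 2. ∎

## 5. Conclusions

The results on the complete averaged $J_2$–SRP model are the following.

1. Reentry basins of a finite guideline are never fractal. For every $A/m$, their uncertainty exponent is 1 whenever it is defined.
2. At the Sun-synchronous critical inclination, the dynamics reduce to two pendulums with a coupling of order $\sqrt{A/m}$. The Melnikov function is explicit and nonzero, and chaotic motion over exponentially long times occurs for every sufficiently small $A/m>0$.
3. Near this junction, the number of boundary crossings grows exponentially with the guideline. The same basin can have a finite-scale exponent arbitrarily close to 0 and a limiting exponent equal to 1. The precision needed to keep the uncertain fraction below a small enough level therefore grows exponentially with the guideline. This supports the preference of Barbis et al. (2026) for short guidelines.
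4. On families of KAM tori that graze the reentry altitude, the lifetime histogram is $t^{-2}$ up to a logarithmic factor.

Only Theorem 2 is proved at the values $A/m=10\ \mathrm{m^2kg^{-1}}$ and $e_0=0.05$ used by Barbis et al. (2026). Theorems 1 and 3 require $A/m$ to lie below a threshold that we have not estimated. Theorem 3 uses $e_0\approx0.40$, and Theorem 1 concerns phase-space volume on invariant tori rather than a two-dimensional map. The geometry of the basin for $T=\infty$ remains open, because a drift of $h-rB$ beyond exponentially long times is not excluded.

## Appendix A. Proof of Lemma 2

*Equations near the separatrix.* The pendulum vector field has Lipschitz constant 1 in the maximum norm. Its first and second variational equations give
$$|\partial_hz|\le C\exp|\sigma|,\qquad|\partial_h^2z|\le C\exp(2|\sigma|).$$
Consider the region $|\sigma|\le\ell/2+C$, $|\xi|\le C$. There $z(\sigma,\beta b\xi)-z_0(\sigma)=O(\beta^{1/2})$ in $C^2$ with respect to $(\sigma,\xi)$. In particular, $p\ge-o(1)$.

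With $\tilde H=H_1+\beta R$, Hamilton's equations give $\dot\xi=-b^{-1}\partial_\sigma\tilde H$ and $\dot\sigma=1+b^{-1}\partial_\xi\tilde H$. Up to errors that are $O(\beta^{1/2})$ in $C^1$ with respect to the phase variables, the system is therefore
$$\dot\xi=X(\sigma,\phi,B),\qquad\dot\sigma=1,\qquad\dot\phi=\Gamma(B),\qquad\dot B=0, \tag{13}$$
where $X=-b^{-1}\partial_\sigma H_1(z_0(\sigma),Z(\phi,B))$. The function $X$ and its derivatives are $O(\exp(-|\sigma|))$.

*One passage.* A passage through the region lasts $O(\ell)$. System (13) is triangular, so successive integration shows that the true orbit differs from a solution of (13) by $O(\beta^{1/2}\ell^3)$. Since $X$ is integrable in $\sigma$, the variable $\xi$ stays bounded. By Proposition 1, $B=B_0+O(\beta)$ during every passage, so errors in $B$ do not accumulate from turn to turn. Over a complete passage with apex phase $\theta$, $\xi$ thus changes by $M(\theta)/b+o(1)$.

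The Jacobian of (13) is strictly triangular and bounded, so its fundamental matrix along any orbit is $O(\ell^2)$. By variation of constants, the derivative of the true flow differs from that of (13) by $O(\beta^{1/2}\ell^C)$. In the norm of Sec. 3.2, this error is $O(\beta^{1/4}\ell^C)$ times the norm of the vector. The same bound holds for the effect of $\delta B$ on the other components.

Up to $o(1)$ times the norm, a complete passage therefore leaves $\delta\sigma$, $\delta\phi$ and $\beta^{-1/4}\delta B$ unchanged, and it acts on $\delta\xi$ by
$$\delta\xi\mapsto\delta\xi+b^{-1}M'(\theta)(\delta\phi-\Gamma\delta\sigma).$$
By Lemma 1, the norm grows by a factor at most 4. Over part of a passage it grows by a bounded factor, since the derivatives of $X$ are integrable. These estimates prove part 1.

*Changing coordinates at an exit.* For $h>0$, let $\Pi(h)$ be the time of one turn. For $h<0$, let it be half the libration period. The standard expansion of the elliptic integral gives
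$$\Pi(h)=\log(32/|h|)+o(1),\qquad h\Pi'(h)\to-1\qquad(h\to0).$$

At an exit with $\xi\in[\frac14,\frac12]$, replace $q$ by $q-2\pi$ and $\sigma$ by $\sigma-\Pi(\beta b\xi)=-\ell/2+O(1)$. This preserves $H_1$ and the bounds on $R$, and a new passage begins. The time between the two adjacent apexes is $\Pi+o(1)$, which proves (7).

The change of coordinates adds $(1+o(1))\,\delta\xi/\xi$ to $\delta\sigma$, so it multiplies the norm by at most $5\Gamma$. Together with the factor 4 above, this proves part 2.

At an exit with $\xi\in[-2,-\frac14]$, use instead the identity $z(\sigma,h)=-z(\sigma-\Pi,h)$. The same estimates hold in the coordinates defined by $-z$. The orbit reaches their section $\sigma=0$ after a time $\ell/2+O(1)$, and there $p=-2+o(1)$. This proves part 3. ∎

## Appendix B. The target on a grazing torus

On a torus of $\mathcal K$, the equation for $\eta$ reads
$$\varpi\cdot\partial_{\boldsymbol\theta}\eta=\kappa e\sum_k\mathcal T_k\,\partial_\omega\cos\psi_k.$$
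By (R3), the right side divided by $\kappa$ converges with all derivatives to its unperturbed value as $A/m\to0$. Inverting $\varpi\cdot\partial_{\boldsymbol\theta}$ loses finitely many derivatives, uniformly on $\mathcal V_g$. Hence, in $C^2$,
$$\eta=\mathrm{const}+\kappa\sqrt{1-\eta_0^2}\,\big(U+o(1)\big),\qquad U=\sum_kU_k\cos\psi_k.$$

We claim that under (8) the global minima of $U$ are nondegenerate and at most four in number. Write
$$U=\operatorname{Re}\left[\mathrm e^{\mathrm i(\omega-\lambda)}Z_-+\mathrm e^{\mathrm i(\omega+\lambda)}Z_+\right],$$
$$Z_-=U_1\mathrm e^{\mathrm i\Omega}+U_3+U_6\mathrm e^{-\mathrm i\Omega},\qquad Z_+=U_5\mathrm e^{\mathrm i\Omega}+U_4+U_2\mathrm e^{-\mathrm i\Omega}.$$
Minimizing over $\omega$ and $\lambda$ gives $-|Z_-|-|Z_+|$. With $x=\cos\Omega$,
$$|Z_-|^2=4U_1U_6x^2+2U_3(U_1+U_6)x+U_3^2+(U_1-U_6)^2.$$
This quadratic has discriminant $4(U_1-U_6)^2(U_3^2-4U_1U_6)$. Since $4\mathcal T_1\mathcal T_6=\mathcal T_3^2$, condition (8) gives
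$$4U_1U_6-U_3^2=\mathcal T_3^2\left[\frac1{(w-n)^2-W^2}-\frac1{(w-n)^2}\right]>0.$$
The quadratic thus has positive leading coefficient and negative discriminant. So $|Z_-|$ is positive and strictly convex in $x$. The same holds for $|Z_+|$, because $4\mathcal T_2\mathcal T_5=\mathcal T_4^2$.

The sum $|Z_-|+|Z_+|$ can therefore be maximal only at $x=\pm1$, and its $x$-derivative is nonzero at a maximum. This makes the maximum nondegenerate in $\Omega$. Nondegeneracy in $\omega\pm\lambda$ follows from $Z_\pm\neq0$. Each maximizing $\Omega\in\{0,\pi\}$ gives two points $(\omega,\lambda)$, which proves the claim.

For small $\mathcal A\times\mathcal V$ and small $A/m$, the function $\eta$ is consequently strictly convex on a fixed ball around each of these points. Outside these balls it exceeds its minimum by a fixed amount. At fixed $A/m$, both properties are uniform over the tori. Taylor's formula then shows that $\{\eta\le\min\eta+D\}$ contains a ball of radius $c\sqrt D$ and is covered by four balls of radius $C\sqrt D$. ∎
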